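\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sat}{\operatorname{sat}}

\title{Adaptive Tracking with Global KL Guarantees and No Excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without persistency of excitation (PE), a classical adaptive controller drives the tracking error to zero, but the error may burst after an arbitrarily long quiet period. Karafyllis, Aslanidis and Krstic obtained KL estimates for regulation to a point where the uncertainty vanishes. We obtain them for the tracking of arbitrary references with bounded derivatives. For every minimum-phase plant that has a well-defined relative degree and a known control direction and is linear in its unknowns, we construct a continuous, time-invariant, finite-dimensional controller with bounded states. The tracking error tends to zero for all parameters. For parameters and references in any prescribed ball it decays globally and uniformly at any prescribed exponential rate, and small disturbances, noise and parameter drift cause only small errors. No excitation, exosystem, growth condition or triangular structure is assumed. The result covers strict feedback systems, output feedback systems and robots. Its two restrictions are necessary: for $\dot x=\theta x+u$, no locally Lipschitz controller has a KL tracking estimate for two values of $\theta$, and no continuous controller has one for an unbounded set of values.
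\end{abstract}

\section{Introduction}
The standard conclusion of adaptive control is that all signals are bounded and the tracking error tends to zero \cite{KKK}. It gives no time after which the error stays small. In the absence of PE, arbitrarily small perturbations can even produce recurrent bursts \cite{And,Tsa}. A KL estimate supplies the missing uniformity. The following approaches give guarantees of this kind.
\begin{enumerate}
\item[i)] Under PE, uniform global asymptotic stability is available \cite{LKT,MQM}. Newer estimators need only interval or partial excitation \cite{ORA,Cao}. Their bounds depend on when and how strongly the regressor is excited.
\item[ii)] Funnel control \cite{BIR} and time-dependent scalings \cite{SZK} shape the transient with explicitly time-varying gains. Higher-order sliding modes \cite{Lev} achieve exact tracking with discontinuous dynamics.
\item[iii)] Marconi, Praly and Isidori \cite{MPI} obtain uniform convergence with a continuous time-invariant regulator. Their result is semiglobal, and the reference must come from a known finite-dimensional exosystem.
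\item[iv)] For regulation to an equilibrium, event-triggered least squares gives KL estimates \cite{KKoK}, and deadzone-adapted gains give robust estimates with a residual set \cite{DADS}.
\item[v)] Karafyllis, Aslanidis and Krstic \cite{KAK} give smooth time-invariant controllers for matched and parametric strict feedback systems. The state converges to zero for every parameter, and it satisfies a global KL estimate when the parameter lies in a ball chosen by the designer.
\end{enumerate}
The design in \cite{KAK} works because the regressor vanishes at the target, so that damping can dominate the uncertainty. Along a moving reference the regressor does not vanish. The unknown term must then be reproduced exactly, even at the moment when a direction of the parameter space is excited for the first time.

We show that this is possible, and we do so for general minimum-phase plants. For such plants, the classical results on global asymptotic tracking already require growth conditions \cite{SI} or a triangular structure \cite{KKK}. We never identify the parameter. Instead we prove that all models which fit the recent data predict nearly the same output derivatives and, when tracking is good, nearly the same feedforward input. The bounds are of H\"older type and involve no measure of excitation. A state-dependent forgetting rate makes the argument global.

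Section~\ref{sec:main} presents the controller and its properties. Section~\ref{sec:lim} contains the impossibility results, Section~\ref{sec:ex} the examples and Section~\ref{sec:pf} the proofs.

\section*{Notation and notions}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, a prime for transposition, and $\tau^+=\max\{\tau,0\}$. The projection of $\R$ onto $[-B,B]$ is $\sat_B$. A function on a closed set is smooth if it has a $C^\infty$ extension to a neighbourhood of the set. A continuous function $\beta:\R_+^2\to\R_+$ is of class $KL$ if it is increasing and zero at zero in its first argument and decreases to zero in its second.

For a plant of relative degree $\nu$, a \emph{reference} is a function $y_r:\R_+\to\R^m$ for which
\[
r=(r_0,\dots,r_\nu)=(y_r,\dot y_r,\dots,y_r^{(\nu)})
\]
is bounded and Lipschitz. Its size $[y_r]$ is the larger of $\sup|r|$ and the Lipschitz constant of $r$. The tracking error is $e=y-y_r$.

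If $x$ is the measured part of the plant state, a \emph{controller} is a finite-dimensional system
\begin{equation}\label{ctrl}
\dot z=F(z,x,r),\qquad u=k(z,x,r)
\end{equation}
with $F$ and $k$ continuous. We write $X$ for the full closed-loop state. Solutions need not be unique, and every statement refers to all maximal solutions.

\begin{defin}[\textbf{KL tracking}]\label{def}
The controller achieves KL tracking for given sets of parameters and references if there is one $\bar\beta\in KL$ such that all corresponding solutions exist on $\R_+$ and satisfy
\[
|X(t)|\le\bar\beta(1+|X(0)|,0),\qquad |e(t)|\le\bar\beta(1+|X(0)|,t)\qquad(t\ge0).
\]
\end{defin}
This is Lagrange stability together with uniform global output attractivity. The summand $1$ is present because a tracking problem has no distinguished origin. The controller's initial state is arbitrary, so the estimate restarts after any jump of the parameter within the given set.

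\section{Minimum-phase systems that are linear in the unknowns}\label{sec:main}
Consider the plant
\begin{equation}\label{plant}
\dot x=f(x,w)+g(x,w)u,\qquad \dot w=S(x,u)w,\qquad y=h(x),
\end{equation}
where $x\in\R^n$ is measured and $u,y\in\R^m$. The vector
\[
w=(1,\theta,\zeta)\in W:=\{1\}\times\Theta\times\R^{q-p-1}\subset\R^q
\]
contains the unknown parameter $\theta$ and the unmeasured states $\zeta$, if there are any. The set $\Theta\subseteq\R^p$ is closed, and may be unbounded or nonconvex. All maps are smooth, and the first $p+1$ rows of $S$ are zero.

\begin{assumption}[Linearity in the unknowns]\label{A1}
There are smooth $n\times q$ matrices $\Pi(x)$ and $\Psi(x,u)$ such that $\frac{d}{dt}(\Pi(x)w)=\Psi(x,u)w$ along \eqref{plant}, and $D(x,w):=\partial(\Pi(x)w)/\partial x$ is invertible on $\R^n\times W$.
\end{assumption}
If $f$ and $g$ are affine in $(\theta,\zeta)$, this holds with $\Pi(x)w=x$.

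\begin{assumption}[Relative degree]\label{A2}
There are $\nu\ge1$ and smooth maps $h_0=h,h_1,\dots,h_\nu,b$ on $\R^n\times W$ such that, along \eqref{plant},
\[
\dot h_{i}=h_{i+1}\quad(0\le i\le\nu-2),\qquad \dot h_{\nu-1}=h_\nu+bu .
\]
The $m\times m$ matrix $b+b'$ is positive definite on $\R^n\times W$.
\end{assumption}

\begin{assumption}[Minimum phase]\label{A3}
Let $Y=(y,\dot y,\dots,y^{(\nu-1)})$. There are $\beta\in KL$ and a nondecreasing $\chi:\R_+\to\R_+$ such that every solution of \eqref{plant} with a continuous input satisfies, for as long as it exists,
\begin{align}
|x(t)|+|w(t)|&\le\beta(|x(0)|+|w(0)|,t)+\chi\Big(|\theta|+\max_{[0,t]}|Y|\Big),\label{mp}\\
|w(t)|&\le\beta(|x(0)|+|w(0)|,t)+\chi(|\theta|+|x(t)|).\label{det}
\end{align}
\end{assumption}
Inequality \eqref{mp} says that the inverse dynamics are ultimately bounded. Inequality \eqref{det} is trivial under state feedback. Under output feedback it is obtained by including filters in $x$ (Section~\ref{sec:ex}).

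\medskip
We now construct the controller. Fix a radius $R\ge1$, a rate $\omega>0$ and an adaptation gain $\Gamma\ge0$. Write $(\lambda+2\omega)^{\nu-1}=\sum_{i=0}^{\nu-1}\alpha_i\lambda^i$, and for $v\in W$ define
\[
s(x,v,r)=\sum_{i=0}^{\nu-1}\alpha_i\big(h_i(x,v)-r_i\big),\qquad
U(x,v,r)=-b(x,v)^{-1}\Big(2\omega s+\sum_{i=0}^{\nu-1}\alpha_i\big(h_{i+1}(x,v)-r_{i+1}\big)\Big).
\]
Without arguments, $s$, $U$ and $b$ are evaluated at the true value $v=w$. Then
\begin{equation}\label{sdot}
s=\Big(\frac d{dt}+2\omega\Big)^{\nu-1}e,\qquad \dot s=-2\omega s+b(u-U).
\end{equation}
Thus $U$ is the input that one would apply if $w$ were known.

All gains are functions of the level
\[
\ell=\big(R^2+\rho^2+|x|^2\big)^{1/2},
\]
where $\rho$ is a controller state. Choose smooth nondecreasing functions $N(\ell)\ge\ell+\chi(2\ell)$ and $B(\ell)\ge1$ such that
\begin{equation}\label{B}
|s(x,v,r)|,\ |U(x,v,r)|,\ |b(x,v)|\le B(\ell),\qquad \xi'b(x,v)\xi\ge|\xi|^2/B(\ell)
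\end{equation}
whenever $|x|,|r|\le\ell$, $v\in W$, $|v|\le N(\ell)+1$ and $\xi\in\R^m$. Given a smooth nondecreasing $\Lambda\ge1$, define the forgetting rate
\begin{equation}\label{a}
a(\ell)=\Big(\int_\ell^\infty\frac{\exp(-\tau)}{\Lambda(\tau)}\,d\tau\Big)^{-1}.\qquad\text{It satisfies}\quad a\ge\Lambda,\quad 0\le\frac{da}{d\ell}\le\frac{a^2}{\Lambda}.
\end{equation}
The controller has states $Z\in\R^{n\times q}$, $Q=Q'\in\R^{q\times q}$ and $\rho,\sigma\in\R$, with dynamics
\begin{equation}\label{filters}
\begin{aligned}
\dot Z&=a(\Pi-Z)+\Psi-ZS, &\qquad \dot\rho&=\Gamma|e|^2/(1+|e|^2),\\
\dot Q&=a\big((\Pi-Z)'(\Pi-Z)-Q\big)-S'Q-QS, & \dot\sigma&=-\omega\sigma .
\end{aligned}
\end{equation}
The misfit of a model $v\in W$ is $P(v)=|v'Qv|+(|v|-N)^+$. Put $\gamma=2^{-\nu}/3$. Each scalar component $H$ of $s$ or $U$ is estimated by
\begin{equation}\label{hat}
\hat H=\sat_B\Big(\inf_{v\in W}\big\{\sat_B\big(H(x,v,r)\big)+a^2P(v)^\gamma\big\}\Big).
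\end{equation}
This defines vectors $\hat s$ and $\hat U$. Set
\begin{equation}\label{k0}
k_0=\hat U-12mB^3\min\big\{1,a^3|\hat s|^{1/2}\big\}\frac{\hat s}{|\hat s|},
\end{equation}
where the last term is zero if $\hat s=0$.

We will have $a^2\ge2B$, so models with $|v|>N+1$ do not affect \eqref{hat}. Locally, the infimum can therefore be taken over a fixed compact set of models, which gives a uniformly H\"older family of functions. Hence $k_0$ is locally H\"older continuous. The feedback is any continuous function $k$ of $(Z,Q,\rho,\sigma,x,r)$ that is close to $k_0$:
\begin{equation}\label{k}
u=k,\qquad |k-k_0|\le\min\{1,|\sigma|\}.
\end{equation}

Below, ``$\Lambda$ is large enough'' means $\Lambda\ge\Lambda_0$, for a nondecreasing function $\Lambda_0$ determined by the plant and by $R,\omega,\Gamma,N,B$. Along a closed-loop solution write $a(t)=a(\ell(t))$ and
\[
A(t)=\int_0^ta(\tau)\,d\tau,\qquad \pi(t)=c_0\,a(t)\exp(-A(t)/2),\qquad c_0=|Q(0)|+|(\Pi(x(0))-Z(0))w(0)|^2 .
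\]
Call a time $t$ \emph{covered} if $|w(t)|\le N(\ell(t))$ and $[y_r]\le\ell(t)$. Call it \emph{regular} if in addition $t\ge1/a(t)$. Let $\|\cdot\|$ denote the supremum norm on the window $I=[t-1/a(t),t]\cap\R_+$. The first lemma takes the place of an excitation assumption.

\begin{lem}\label{L1}
If $\Lambda$ is large enough, then at every regular time
\[
|\hat s-s|\le ma^2\pi^\gamma,\qquad |\hat U-U|\le ma^2\big(\pi^\gamma+\|s\|^{1/2}\big).
\]
\end{lem}

\begin{lem}\label{L2}
If $\Lambda$ is large enough, then at every regular time
\[
|s|\ge\max\big\{\|s\|/4,\ a^3\pi^\gamma,\ \min\{1,|\sigma|\}\big\}\quad\Longrightarrow\quad s'\dot s\le-2\omega|s|^2 .
\]
\end{lem}

\begin{thm}\label{T1}
Let Assumptions \ref{A1}--\ref{A3} hold and let $\Lambda$ be large enough. For every $c>0$ there is $K>0$ with the following property. For every $\theta\in\Theta$, every reference and every solution $X=(x,w,Z,Q,\rho,\sigma)$ of \eqref{plant}, \eqref{filters}, \eqref{k} with $|X(0)|+[y_r]\le c$:
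\begin{enumerate}
\item[(i)] the solution exists on $\R_+$ and $|X(t)|+|u(t)|\le K$;
\item[(ii)] if $\max\{|\theta|,[y_r]\}\le\max\{R,\rho(0)\}$, then
\begin{equation}\label{KL}
|e^{(i)}(t)|\le K\exp(-\omega t)\qquad(t\ge0,\ \ 0\le i<\nu);
\end{equation}
\item[(iii)] if $\Gamma>0$, then $\int_0^\infty|e|^2dt\le K$ and $e^{(i)}(t)\to0$ for $0\le i<\nu$, whatever the sizes of $\theta$ and $y_r$.
\end{enumerate}
In particular, the controller achieves KL tracking for $|\theta|\le R$ and $[y_r]\le R$.
\end{thm}

\textbf{Remarks:}
\begin{enumerate}
\item[(a)] With $k=k_0$ the controller is locally H\"older and $\sigma$ can be dropped. Another choice gives smoothness. By Whitney's approximation theorem, a continuous function on an open set has a $C^\infty$ approximation within any positive continuous tolerance. So $k$ can be taken $C^\infty$ on $\{\sigma\ne0\}$ and equal to $k_0$ on $\{\sigma=0\}$. The controller is then smooth on an open, dense, invariant set, where solutions are unique. The estimates are uniform up to the boundary of that set.
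\item[(b)] Estimate \eqref{KL} contains a Lyapunov stability statement. Take a solution with $|\theta|,[y_r]\le R$ that is defined and bounded for all negative times. Applying \eqref{KL} from the remote past gives $e\equiv0$ on every continuation of it. By \eqref{KL} and the compactness argument of Section~\ref{sec:rob}, solutions that start close to it keep $e$ uniformly small.
\item[(c)] Several ingredients are classical. The equations for $Z$ and $Q$ are least-squares filters with forgetting, in the style of Kreisselmeier \cite{Kre}. Formula \eqref{hat} is modelled on McShane's extension formula \cite{McS} and resembles cost-biased estimation \cite{KB}. The sum of a reconstructed feedforward input and a non-Lipschitz stabilizer appears in \cite{MPI}. The state $\rho$ is the usual monotone gain of high-gain adaptation, and the role of $R$ is taken from \cite{KAK}. The proofs use Landau-type interpolation and a Razumikhin argument. The new steps are Lemma~\ref{L1} and its use with the rate \eqref{a}.
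\end{enumerate}

The next theorem excludes bursting. Add disturbances $d_1$ and $d_2$ to the equations for $\dot x$ and $\dot w$, and feed the controller with $x+d_3$ in place of $x$. The signal $d=(d_1,d_2,d_3)$ is measurable. Its component $d_2$ includes parameter drift, and we consider solutions with $w(t)\in W$ and $|\theta(t)|\le R$.

\begin{thm}\label{T2}
In Theorem~\ref{T1} take $\Gamma=0$ and $\rho=0$. For every $c>0$ there is $K>0$ such that for every $\epsilon>0$ there is $\delta>0$ with the following property. If $|X(0)|\le c$, $[y_r]\le R$ and $\sup|d|\le\delta$, then
\[
|X(t)|\le K,\qquad |e(t)|\le K\exp(-\omega t)+\epsilon\qquad(t\ge0).
\]
If in addition $d(t)\to0$, then $e(t)\to0$.
\end{thm}

\section{The limits of time-invariant controllers}\label{sec:lim}
Theorem~\ref{T1} uses a controller that is not Lipschitz, and its KL estimate holds on a bounded set of parameters. Both features are forced, even for the plant
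\begin{equation}\label{scalar}
\dot x=\theta x+u,\qquad y=x\in\R.
\end{equation}
In this section the vector $r$ in \eqref{ctrl} may contain any finite number of derivatives of $y_r$. Fix a pulse $\psi\in C^\infty(\R)$ that is positive on $(0,1)$ and zero elsewhere. The \emph{KL set} of a controller is the set of $\theta$ for which it achieves KL tracking of the family of references consisting of $0$ and $\psi(t-T)$, $T\ge0$. The function $\bar\beta$ may depend on $\theta$.

\begin{thm}\label{T3}
Consider the plant \eqref{scalar}.
\begin{enumerate}
\item[(i)] A subset of $\R$ is contained in the KL set of some controller if and only if it is bounded.
\item[(ii)] If $F$ is locally Lipschitz in $z$, then the KL set has at most one point.
\end{enumerate}
\end{thm}

A careful initialization does not help a Lipschitz controller once perturbations are present.

\begin{thm}\label{T4}
Let $F$ be locally Lipschitz in $z$. Fix $\theta_1<\theta_2$, $\delta>0$ and an initial state $(x(0),z(0))$. Consider $\dot x=\theta(t)x+u+d(t)$, where $\theta(t)\in[\theta_1,\theta_2]$, $|\dot\theta|,|d|\le\delta$, and $y_r$ is a sum of non-overlapping translates of $\psi$. If all resulting solutions stay in one compact set, then for some such signals with $\dot\theta(t)\to0$ and $d(t)\to0$ there is a solution with $\limsup_{t\to\infty}|e(t)|>0$.
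\end{thm}

\textbf{Remark:} Tsakalis \cite{Tsa} constructed bursts for a wide class of parameter estimation algorithms. Theorem~\ref{T4} assumes no estimator structure, and Theorem~\ref{T2} shows that it fails for H\"older controllers. Theorem~\ref{T3}(ii) also separates tracking from regulation, for which smooth controllers suffice \cite{KAK}.

\section{Examples}\label{sec:ex}
\paragraph{Strict feedback systems.} Let
\[
\dot x_i=f_i(x_1,\dots,x_i)+g_i(x_1,\dots,x_i)x_{i+1}+\varphi_i(x_1,\dots,x_i)'\theta,\qquad x_{n+1}=u,\quad y=x_1,
\]
with smooth data, $g_i\neq0$ and $\Theta=\R^p$. Then $\nu=n$ and $b=g_1\cdots g_n$, which is positive after a possible change of sign of $u$. The state $x$ is a continuous function of $(Y,\theta)$, so Assumptions \ref{A1}--\ref{A3} hold. This is the class of \cite{KAK}, without the conditions $f_i(0)=0$ and $\varphi_i(0)=0$. The $g_i$ may also depend affinely on $\theta$, if they are positive on the closed set $\Theta$.

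\paragraph{A system that is not triangular.} Let $\Theta=\R^2$, $y=x_1$ and
\[
\dot x_1=x_2+\theta_1x_1^2+\theta_2x_3^2,\qquad \dot x_2=x_3-2\theta_2x_3u,\qquad \dot x_3=u.
\]
Then $\ddot y=x_3+2\theta_1y\dot y$. Hence $\nu=3$, $b=1$, and $x$ is a polynomial in $(Y,\theta)$. The assumptions hold.

\paragraph{Robots.} Consider a fully actuated system with Lagrangian $L=\frac12\dot y'M(y,\theta)\dot y-V(y,\theta)$. Suppose that $L$ is affine in $\theta$ and that $M$ is positive definite for $\theta\in\Theta$. Take $x=(y,\dot y)$, $\Pi(x)w=(y,M\dot y)$ and $\Psi(x,u)w=(\dot y,\partial L/\partial y+u)$. The assumptions hold with $\nu=2$, $b=M^{-1}$ and $Y=x$.

\paragraph{Output feedback.} Consider the output feedback form \cite{KKK}
\[
\dot\xi_i=\xi_{i+1}+\varphi_i(y,\theta)+b_i(\theta)u\quad(1\le i\le j),\qquad \xi_{j+1}=0,
\]
where only $y=\xi_1$ is measured. The functions $\varphi_i,b_i$ are smooth and affine in $\theta$, and $b_i=0$ for $i<\nu$. For $\theta\in\Theta$, assume that $b_\nu>0$ and that $b_\nu\lambda^{j-\nu}+\dots+b_j$ is Hurwitz. This includes the linear plants of model reference adaptive control.

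Choose $l\in\R^j$ so that the system reads $\dot\xi=A_0\xi+ly+\varphi+\bar bu$, with $\bar b=(b_1,\dots,b_j)'$ and $\det(\lambda I-A_0)=(\lambda+1)^j$. Take a smooth $\bar\varphi$ with $|ly+\varphi(y,\theta)|\le(1+|\theta|)\bar\varphi(y)$. Add to the controller the filters
\[
(d/dt+1)^j\eta_1=u,\qquad \eta=(\eta_1,\dot\eta_1,\dots,\eta_1^{(j-1)}),\qquad \dot\mu=-\mu/2+\bar\varphi(y).
\]
With $x=(y,\eta,\mu)$ and $\zeta=(\xi_2,\dots,\xi_j)$, Assumptions \ref{A1} and \ref{A2} hold, and $b=b_\nu$.

Write $\dot\eta=A_c\eta+b_cu$. This system is controllable and has the same characteristic polynomial as $A_0$. So there is a matrix $T(\theta)$, affine in $\theta$, with $TA_c=A_0T$ and $Tb_c=\bar b$. The vector $\tilde\xi=\xi-T\eta$ satisfies $d\tilde\xi/dt=A_0\tilde\xi+ly+\varphi$. Hence, for a constant $\kappa$,
\[
|\tilde\xi(t)|\le\kappa\exp(-t/2)|\tilde\xi(0)|+\kappa(1+|\theta|)\big(\mu(t)-\exp(-t/2)\mu(0)\big),
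\]
which gives \eqref{det}. Comparing transfer functions shows that
\[
b_\nu\eta_1^{(j-\nu)}+\dots+b_j\eta_1=y-\tilde\xi_1 .
\]
The right side and its first $\nu-1$ derivatives are continuous functions of $(\tilde\xi,Y,\theta)$, affine in $\tilde\xi$. Thus $\tilde\xi$, $\mu$ and $\eta$ are obtained from continuous functions of $(Y,\theta)$ through stable linear systems, with constants that are uniform on compact subsets of $\Theta$. This gives \eqref{mp}.

\section{Proofs}\label{sec:pf}
\subsection{Estimates on the window}\label{sec:win}
The letter $C$ denotes a nondecreasing function of $\ell$, evaluated at $\ell(t)$ unless stated otherwise. It may change from line to line. It depends on the plant and on $R,\omega,\Gamma,N,B$, but \emph{not on $\Lambda$ or on the solution}. We impose finitely many conditions of the form $\Lambda\ge C$, and together they define $\Lambda_0$.

By \eqref{hat}--\eqref{k} we have $|u|\le14mB(\ell)^3$, whatever $\Lambda$ is. We may therefore require that, at all times,
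\begin{equation}\label{big}
a\ge\max\big\{2mB^2,\ (N+1)^2,\ 4|S(x,u)|,\ 4\omega/\gamma\big\}.
\end{equation}

Fix a covered time $t$ and write $a=a(t)$. A \emph{candidate} is a vector $v\in W$ with $|v|\le N(\ell(t))+1$. Extend it to $[0,t]$ by solving $\dot v=S(x,u)v$ backwards along the actual signals $x,u$. The extension stays in $W$. The true vector $w$ is a candidate.

Follow $(x,\rho,w,v)$ backwards from time $t$. While it stays within distance $1$ of its value at $t$, we have $\ell(\tau)\le\ell(t)+1$, and so its speed is at most $C$. Requiring $\Lambda>C$, we find that it stays at distance less than $1$ on all of $I$. Consequently
\begin{equation}\label{ell}
|\ell(\tau)-\ell(t)|<1,\qquad|\dot\ell(\tau)|\le C\qquad(\tau\in I).
\end{equation}
Moreover, each fixed smooth function of $(x,w,v,r)$ is bounded by $C$ on $I$ and is Lipschitz in time there with constant $C$. By \eqref{a} and \eqref{ell},
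\[
\Big|\frac{d}{d\tau}\frac1{a(\tau)}\Big|\le\frac{C(\ell(\tau)+1)}{\Lambda(\ell(\tau))}\le\frac12
\]
if $\Lambda$ is large enough. Hence
\begin{equation}\label{comp}
a/2\le a(\tau)\le2a,\qquad 0\le A(t)-A(\tau)\le2\qquad(\tau\in I).
\end{equation}

Now let $t$ be regular, so that $I$ has length $1/a\le1$. Define
\[
\|\phi\|_*=\sup_{t_1,t_2\in I}\Big|\int_{t_1}^{t_2}\phi\,d\tau\Big| .
\]
If a matrix function $G$ is bounded by $C$ and has Lipschitz constant $C$, integration by parts gives
\begin{equation}\label{parts}
\|G\phi\|_*\le2C\|\phi\|_* .
\end{equation}
If $\phi$ is bounded by $C$ and has Lipschitz constant $C$, then
\begin{equation}\label{interp}
\|\phi\|^2\le4aC\|\phi\|_*,\qquad \|\phi\|^3\le8aC\int_I|\phi|^2d\tau .
\end{equation}
To see this, let $|\phi|$ attain its maximum at $\tau_0$. The window contains an interval of length $\|\phi\|/(2aC)$ with endpoint $\tau_0$. On that interval, the component of $\phi$ along $\phi(\tau_0)$ is at least $\|\phi\|/2$. Integrating this component and its square gives \eqref{interp}.

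\subsection{Proof of Lemma \ref{L1}}
For a candidate $v$, define the model error and its filtered version by
\[
\Xi=\dot x-f(x,v)-g(x,v)u,\qquad E=(\Pi(x)-Z)v .
\]
On $I$ we have $|\Xi|\le C$. Assumption~\ref{A1} is the identity $D(f+gu)+\Pi Sv=\Psi v$, with $D,f,g$ evaluated at $(x,v)$. It gives $\frac d{d\tau}(\Pi v)=\Psi v+D\Xi$. By \eqref{filters},
\begin{equation}\label{E}
\dot E=-a(\tau)E+D(x,v)\Xi,\qquad \frac d{d\tau}(v'Qv)=a(\tau)\big(|E|^2-v'Qv\big).
\end{equation}

\textsl{Step 1: the misfit.} Put
\[
J(v)=\int_0^ta(\tau)\exp(A(\tau)-A(t))\,|E(\tau)|^2d\tau .
\]
By \eqref{E}, at time $t$ we have $v'Qv=J(v)+\exp(-A)\,v(0)'Q(0)v(0)$. By \eqref{big}, $|v(0)|^2\le(N+1)^2\exp(A/2)\le a\exp(A/2)$. Therefore
\[
|v'Qv-J(v)|\le|Q(0)|\,a\exp(-A/2).
\]
For $v=w$ we have $\Xi=0$, so $E=\exp(-A)E(0)$ and $J(w)\le\exp(-A)|E(0)|^2$. Since $|w|\le N$, we obtain
\begin{equation}\label{PJ}
P(w)\le\pi,\qquad J(v)\le P(v)+\pi\quad\text{for every candidate }v.
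\end{equation}

\textsl{Step 2: models that fit make the same predictions.} Let a subscript $v$ denote evaluation at the candidate. We claim that, at time $t$,
\begin{equation}\label{claim}
|s_v-s|\le a^2J(v)^\gamma,\qquad |U_v-U|\le a^2\big(J(v)^\gamma+\|s\|^{1/2}\big).
\end{equation}
If $J=J(v)>1$, this follows from \eqref{B} and $a^2\ge2B$. So let $J\le1$.

By \eqref{E}, the function $\phi(\tau)=\exp(A(\tau)-A(t))E(\tau)$ has Lipschitz constant $C$ on $I$. By \eqref{comp}, $a\int_I|\phi|^2\le2J\le2$. Thus $|\phi|^2\le2$ somewhere in $I$, and $\|\phi\|\le C$. The second inequality in \eqref{interp} now gives $\|\phi\|^3\le CJ$, and so $\|E\|\le CJ^{1/3}$. Integrating $D\Xi=\dot E+a(\tau)E$ gives $\|D\Xi\|_*\le4\|E\|$. By \eqref{parts} with $G=D^{-1}$,
\begin{equation}\label{Xi}
\|\Xi\|_*\le CJ^{1/3}.
\end{equation}

Let $p_i=h_i(x,v)-h_i(x,w)$. Then $p_0=0$, and Assumption~\ref{A2} gives
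\[
p_{i+1}=\dot p_i-\partial_xh_i(x,v)\,\Xi\qquad(0\le i\le\nu-2).
\]
By \eqref{parts}, \eqref{interp} and \eqref{Xi}, $\|p_{i+1}\|^2\le Ca(\|p_i\|+J^{1/3})$. Induction yields $\|p_i\|\le CaJ^{2^{-i}/3}$ for $i\le\nu-1$. Therefore
\begin{equation}\label{sv}
\|s_v-s\|\le CaJ^{2\gamma}.
\end{equation}

For the candidate, \eqref{sdot} becomes $\dot s_v=-2\omega s_v+b_v(u-U_v)+(\partial_xs)_v\Xi$. Eliminating $u$ between the two equations gives
\[
U_v-U=b^{-1}(\dot s+2\omega s)-b_v^{-1}\big(\dot s_v+2\omega s_v-(\partial_xs)_v\Xi\big).
\]
By \eqref{parts}, \eqref{Xi} and \eqref{sv}, $\|U_v-U\|_*\le C(\|s\|+aJ^{2\gamma})$. The function $U_v-U$ is a smooth function of $(x,w,v,r)$, so \eqref{interp} applies and gives
\[
\|U_v-U\|\le Ca\big(\|s\|^{1/2}+J^\gamma\big).
\]
Requiring $\Lambda\ge C$ here and in \eqref{sv} proves \eqref{claim}.

\textsl{Step 3: the estimates.} Let $H$ be a component of $s$. By \eqref{B}, the inner saturation in \eqref{hat} is inactive for candidates. Taking $v=w$ and using \eqref{PJ} shows that the infimum is at most $H+a^2\pi^\gamma$. For any candidate, \eqref{PJ} gives $J(v)^\gamma\le P(v)^\gamma+\pi^\gamma$, so by \eqref{claim}
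\[
H_v+a^2P(v)^\gamma\ge H-a^2\pi^\gamma .
\]
Every other $v\in W$ has $P(v)\ge1$ and contributes at least $a^2-B\ge B\ge H$. Hence the infimum is within $a^2\pi^\gamma$ of $H$. The outer saturation does not increase this error, because $|H|\le B$. The same argument applies to the components of $U$, with the extra term $a^2\|s\|^{1/2}$. Summing over the components proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{L2}}
We may assume $s\ne0$. By Lemma~\ref{L1} and \eqref{big}, $|\hat s-s|\le m|s|/a\le|s|/(2B^2)$. Thus $|s|/2\le|\hat s|\le2|s|$, and \eqref{B} gives $s'b\hat s\ge|s|^2/(2B)$. Put $\Delta=|\hat U-U|+|k-k_0|$. By \eqref{k0},
\[
s'b(u-U)\le B|s|\Big(\Delta-3mB\min\big\{1,a^3|\hat s|^{1/2}\big\}\Big).
\]
The saturations give $\Delta\le2mB+1\le3mB$. Since $|s|\le B\le a$, the hypothesis gives
\[
\pi^\gamma\le|s|^{1/2},\qquad \|s\|^{1/2}\le2|s|^{1/2},\qquad |k-k_0|\le|s|\le a|s|^{1/2}.
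\]
Using Lemma~\ref{L1} and $a\ge2$, we get $\Delta\le4ma^2|s|^{1/2}\le3ma^3|\hat s|^{1/2}$. Hence $s'b(u-U)\le0$, and \eqref{sdot} completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T1}}
All constants and times introduced in this proof, other than $t_1$, are bounded in terms of $c$.

\textsl{1st part: forgetting outruns the growth of the gains.} Consider a solution on its maximal interval, and let
\[
\ell_0=\max\big\{\ell(0),\ |\theta|,\ [y_r],\ \beta(|x(0)|+|w(0)|,0)\big\}.
\]
By \eqref{det} and the choice of $N$,
\begin{equation}\label{wN}
|w(t)|\le N(\max\{\ell_0,\ell(t)\}).
\end{equation}
So every time with $\ell(t)\ge\ell_0$ is covered. At such times $|\dot\ell|\le C$ by \eqref{ell}. Requiring $\Lambda\ge16C/\gamma$ and using \eqref{a}, we get
\[
\frac d{dt}\Big(4\ln a-\frac\gamma4A\Big)\le a\Big(\frac{4C}{\Lambda}-\frac\gamma4\Big)\le0 .
\]
When $\ell\le\ell_0$ we have $a\le a(\ell_0)$. It follows that $a^4\exp(-\gamma A/4)\le a(\ell_0)^4$ at all times. Since $\gamma A/4\ge\omega t$ by \eqref{big},
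\begin{equation}\label{pi}
a^3\pi^\gamma\le c_0^\gamma a^4\exp(-\gamma A/2)\le c_1\exp(-\omega t),\qquad c_1:=c_0^\gamma a(\ell_0)^4 .
\end{equation}
No bound on the solution has been used so far.

\textsl{2nd part: boundedness of the plant.} If $\ell(t)\le\ell_0+1$, then $|s(t)|\le B(\ell_0+1)$ by \eqref{B} and \eqref{wN}. If $\ell(t)>\ell_0+1$, then $t$ is covered and \eqref{ell} shows that $0\notin I$, so $t$ is regular.

Put $c_2=1+\max\{B(\ell_0+1),c_1\}$. Suppose that $|s|$ reaches $c_2$ for the first time at $t$. This time is regular, and $\|s\|=|s(t)|$. By \eqref{pi} and Lemma~\ref{L2}, $|s|$ has a negative derivative at $t$, which is impossible. Thus $|s|<c_2$ throughout.

By \eqref{sdot}, $Y$ is bounded in terms of $c$. By \eqref{mp}, so are $x$ and $w$. Since $0\le\dot\rho\le\Gamma$, the signals $\ell$ and $u$ are bounded on bounded intervals. From \eqref{filters} and $|S|\le a/4$ we get
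\begin{equation}\label{ZQ}
\begin{aligned}
|Z(t)|&\le\exp(-t/2)|Z(0)|+2\max_{[0,t]}(|\Pi|+|\Psi|),\\
|Q(t)|&\le\exp(-t/2)|Q(0)|+2\max_{[0,t]}|\Pi-Z|^2 .
\end{aligned}
\end{equation}
Hence the solution exists on $\R_+$.

\textsl{3rd part: exponential decay.} Under the hypothesis of (ii), $\ell(t)\ge\max\{|\theta|,[y_r]\}$ for all $t$, because $\rho$ is nondecreasing. Choose $T\ge1$ with $\beta(2c,T)\le1$. By \eqref{det}, every $t\ge T$ is regular.

Put $c_3=1+\max\{c_2\exp(\omega T),c_1,|\sigma(0)|\}$. Suppose that $\exp(\omega t)|s(t)|$ reaches $c_3$ for the first time at $t$. Then $t>T$ and
\[
\|s\|\le\exp(\omega/a)|s(t)|\le4|s(t)| .
\]
By \eqref{pi}, Lemma~\ref{L2} applies. It shows that $\exp(\omega t)|s(t)|$ has a negative derivative at $t$, which is impossible. Thus $|s(t)|\le c_3\exp(-\omega t)$.

The linear filter from $s$ to $e$ in \eqref{sdot} has all its poles at $-2\omega$, so \eqref{KL} follows. Then $\dot\rho\le\Gamma|e|^2$ bounds $\rho$, and hence $\ell$ and $u$. Together with \eqref{ZQ}, this proves (i) under the hypothesis of (ii).

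\textsl{4th part: arbitrary parameters and references.} Let $t_1\in[0,\infty]$ be the first time at which $\rho\ge\max\{|\theta|,[y_r]\}$. Up to that time $|\rho|\le c$, so the 2nd part bounds $X$ and $u$ in terms of $c$. If $t_1$ is finite, the 3rd part applies from $t_1$ onwards, by time invariance. This proves (i).

If $\Gamma>0$, the bounds on $\rho$ and $e$ give a bound on $\int_0^\infty|e|^2dt$. The signals $e,\dots,e^{(\nu)}$ are bounded. Repeated use of Barbalat's lemma gives $e^{(i)}\to0$ for $i<\nu$, which proves (iii). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T2}}\label{sec:rob}
Call a solution \emph{nominal} if $d=0$ and $|\theta|,[y_r]\le R$. By \eqref{KL}, a nominal solution satisfies $|Y|\le R+1$ after some time. By \eqref{mp}, applied from that time, it later satisfies $|x|+|w|\le1+\chi(2R+1)$. By \eqref{ZQ}, applied first to $Z$ and then to $Q$, it finally satisfies $|X|\le c_*$, where $c_*$ is a fixed constant. All these times are bounded in terms of $|X(0)|$.

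We may assume $c\ge c_*+1$. Let $K_0$ be the constant of Theorem~\ref{T1} for $c+R$. Choose $T>0$ so that $K_0\exp(-\omega T)\le\epsilon/2$ and every nominal solution with $|X(0)|\le c$ has $|X(T)|\le c_*$.

We claim that the following holds for small $\delta$. Every perturbed solution with $|X(0)|\le c$ exists on $[0,2T]$, and there it differs from some nominal solution with $|X(0)|\le c$ by at most $1$ in $X$ and at most $\epsilon/2$ in $e$.

Suppose not, and take counterexamples with $\delta\to0$. Stop each one at time $2T$, or earlier if $|X|$ reaches $K_0+1$. The stopped solutions and the signals $r$ are bounded and uniformly Lipschitz, so a subsequence converges uniformly. The closed-loop equations are continuous and $W$ is closed. Hence, up to the limit of the stopping times, the limit is a nominal solution. It is bounded by $K_0$, so the late terms of the subsequence are not stopped early. Uniform convergence then contradicts the choice of the counterexamples.

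For such $\delta$, on $[0,2T]$ we have $|X|\le K_0+1$ and $|e(t)|\le K_0\exp(-\omega t)+\epsilon/2$. In particular $|e|\le\epsilon$ on $[T,2T]$. Also $|X(T)|\le c$, so the argument can be repeated from $T,2T,\dots$. This proves the estimates with $K=K_0+1$. If $d\to0$, apply them with an arbitrarily small $\epsilon$ from a sufficiently late multiple of $T$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T3}}
By Theorem~\ref{T1} with $R$ large, every bounded set lies in a KL set.

Now take any controller whose KL set is nonempty. For a parameter in this set and $y_r=0$, solutions are bounded and $x\to0$. A sequence of time shifts of such a solution converges, uniformly on bounded intervals, to a bounded solution $(0,z^*(t))$. The plant equation forces $k(z^*(t),0,0)=0$. Hence $(0,z^*)$ solves the closed-loop system with $y_r=0$ \emph{for every} $\theta$.

For the reference $\psi(t-T)$, consider a solution that follows $(0,z^*)$ until time $T$. Its initial state does not depend on $T$. If $\theta$ is in the KL set, these solutions therefore stay in one compact set and satisfy
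\begin{equation}\label{late}
\max_{[T,T+1]}|e|\to0\qquad\text{as }T\to\infty .
\end{equation}

(i) Let $M\ge1$ bound $|F|$ and $|k|$ when $z$ is within distance $1$ of the range of $z^*$, $|x|\le1+\max\psi$, and $r$ is generated by $\psi$. Put $\mu=\int_0^{1/M}\psi\,dt>0$. These numbers do not depend on $\theta$.

Let $\theta$ be in the KL set, and choose $T$ so that the maximum in \eqref{late} is at most $\min\{1,\mu/2\}$. On $[T,T+1/M]$ the state $z$ moves by at most $1$, so $|u|\le M$. The integral of $x$ over this interval is at least $\mu/2$. Integrating \eqref{scalar} gives $|\theta|\mu/2\le2+\max\psi$. Thus the KL set is bounded.

(ii) Let $\theta_1\ne\theta_2$, and let $G$ be a compact set of states $(x,z)$. We claim that there is $\epsilon_G>0$ with the following property.
\begin{quote}
$(*)$ Take two solutions on $[0,1]$ with reference $\psi$, one for $\theta_1$ and one for $\theta_2$. If they start at the same state and remain in $G$, then at least one of them has $\max|e|\ge\epsilon_G$.
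\end{quote}
Otherwise the Arzel\`a--Ascoli theorem yields two such solutions that both have $x=\psi$. Their controller states solve the same initial value problem, so they coincide by the Lipschitz assumption. The inputs then coincide as well, and \eqref{scalar} gives $\theta_1\psi=\theta_2\psi$, which is false. By $(*)$, property \eqref{late} cannot hold for both parameters. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T4}}
Let $G$ be the compact set in the hypothesis. We build the signals and the solution in stages $j=1,2,\dots$, starting with $\theta(0)=\theta_1$. At the beginning of each stage, $\theta$ has a value $\bar\theta\in\{\theta_1,\theta_2\}$.

Continue the solution with $\theta=\bar\theta$ and $y_r=d=0$. If $x$ does not tend to zero, we are done. Otherwise, wait until $(\theta_2-\theta_1)|x|\le\delta/j$ holds for all later times. On the next interval of length $j(\theta_2-\theta_1)/\delta$ there are two options. We can keep $\theta=\bar\theta$ and $d=0$. Or we can move $\theta$ linearly to the other endpoint and set $d=(\bar\theta-\theta(t))x(t)$.

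Both options have $|\dot\theta|,|d|\le\delta/j$, and the same trajectory $(x,z)$ solves the equations for both. Now apply one pulse, with $\theta$ constant and $d=0$. By $(*)$, one of the options produces $|e|\ge\epsilon_G$ during the pulse. Choose that option and begin the next stage. The resulting solution has $\dot\theta\to0$, $d\to0$ and $\limsup|e|\ge\epsilon_G$. \hfill$\blacksquare$

\section{Conclusions}
Uniform exponential tracking of arbitrary references does not require excitation. For minimum-phase plants that are linear in their unknowns, a continuous time-invariant controller with bounded states achieves it on any prescribed ball of parameters, and still tracks asymptotically outside that ball. In general the controller cannot be locally Lipschitz, and the ball cannot be replaced by an unbounded set.

Compared with \cite{KAK}, the KL guarantee passes from regulation to tracking, and from matched and strict feedback plants to general minimum-phase plants, including output feedback. Compared with \cite{MPI}, it is global and needs no exosystem, at the price of linearity in the unknowns. The construction settles existence rather than implementation. Its gains are conservative, and \eqref{hat} is a minimization that need not be convex. The robustness result is for small perturbations and a frozen $\rho$, and we have not derived an assignable residual bound for $|\theta|>R$ like the one in \cite{KAK}. The best possible H\"older exponent is also left open.

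\end{document}
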